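\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\socle}{socle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Sharp bounds for $G$-regularity]{Sharp Bounds For The $G$-Regularity Of Rings That Are Close To Gorenstein}
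\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,\n)$ be an Artinian Gorenstein local ring, of embedding dimension at least two, whose defining ideal has order $v$. Let $J$ be a proper ideal of length $c>0$, and let $k$ be the embedding dimension of $S/(0:J)$. Kustin and Vraciu showed that totally reflexive $S/J$-modules are free if $S$ contains a field, $v$ is large, and $c\le 4$ (or $c=5$ in the graded case). We obtain this conclusion in every characteristic, with no hypothesis on $c$, if $\n^{v-1}J=0$. We also obtain it if $c\le k(v-1)$, provided that either $k\le 2$, or the data are graded and $2k^2\le v$. Both bounds are optimal. If $k\le 1$ and $S/J$ is not Gorenstein, then, for all $c$ and $v$, every minimal totally acyclic complex over $S/J$ has constant rank.
\end{abstract}

\maketitle

\section{Introduction.}

Let $R$ be a commutative Noetherian local ring. A complex $X$ of finitely generated free $R$-modules is {\it totally acyclic} if $X$ and $\Hom_R(X,R)$ are exact. The modules of cycles in such complexes are the {\it totally reflexive} modules of Auslander and Bridger \cite{AB}. In the terminology of Takahashi \cite{T}, the ring $R$ is {\it $G$-regular} if all of these modules are free.

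Striuli and Vraciu \cite{SV} found that non-Gorenstein Teter rings are $G$-regular; these are the rings $S/\socle(S)$ with $S$ Artinian Gorenstein. Kustin and Vraciu \cite[Theorem~7.5]{KV} replaced the socle by any ideal of length at most four, or of length five in the graded case. They assume that $S$ contains a field and that the order $v(S)$ of the defining ideal of $S$ is sufficiently large. Our main result applies to all lengths and all characteristics, and it gives optimal values for $v(S)$.

\begin{theorem}\label{main}
Let $(S,\n,\kk)$ be an Artinian Gorenstein local ring of embedding dimension $n\ge 2$, let $J$ be a proper non-zero ideal, and let $R=S/J$. Write $v$ for $v(S)$, $c$ for the length of $J$, and $k$ for the embedding dimension of $T=S/(0:_SJ)$. Assume one of the following conditions.
\begin{enumerate}[\rm(a)]
\item $\n^{v-1}J=0$; or, more generally, $J\subseteq\n^v$ and $\n^{v-1}$ annihilates at least one minimal generator of $J$.
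\item $2\le k$ and $c\le 2(v-1)$.
\item $2\le k$, $c\le k(v-1)$, $2k^2\le v$, and $T$ is graded.
\end{enumerate}
Then every finitely generated $R$-module $M$ with $\Ext^i_R(M,R)=0$ for all large $i$ is free. In particular, $R$ is $G$-regular.
\end{theorem}

Here ``$T$ is graded'' means that $S$ can be presented as a quotient of $\kk[[X_1,\dots,X_n]]$ so that the kernel of the map onto $T$ is generated by forms. This is the case if $S$ is standard-graded and $J$ is homogeneous.

Condition (a) holds whenever $c\le v-1$, but it is far weaker: ideals annihilated by $\n^{v-1}$ have every length up to $\binom{n+v-2}{n}$. In the range $c\le 5$ of \cite{KV}, it suffices to have $c+1\le v$ if $k\le 1$. If $2\le k$, it suffices to have $3\le v$ when $c\le 4$, and $4\le v$ when $c=5$. For all $k\ge 1$ and $v\ge 3$, Example~\ref{sharp} gives a ring $R$, neither Gorenstein nor $G$-regular, with $T$ graded,
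$$\n^vJ=0,\qquad\text{and}\qquad c=k(v-1)+1.$$
Thus $k(v-1)$ is the exact bound on the colength when $k$ is $1$ or $2$. It is also the exact bound for every $k$ in the graded case with $2k^2\le v$. We do not know whether these last two hypotheses are needed when $3\le k$.

The proof in \cite{KV} splits a test module off the second syzygy of the canonical module. We show instead that every non-free $R$-module is a test module, by means of the following criterion.

\begin{theorem}\label{crit}
Let $(P,\M,\kk)$ be a regular local ring with regular system of parameters $x_1,\dots,x_n$, where $2\le n$. Let
\begin{equation}\label{bform}
\fb=(x_1,\dots,x_r)+\M^t,\qquad\text{with $0\le r\le n$ and $1\le t$.}
\end{equation}
Let $I\subseteq\M\fb$ be an $\M$-primary ideal and let $R=P/I$. Assume that either
\begin{enumerate}[\rm(A)]
\item $(I:_P\M)\not\subseteq I+(\fb I:_P\M)$, or
\item there is an element $\tau\in P$ with $\fb\tau\subseteq I$ and $x_n\tau\in I\setminus\M I$.
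\end{enumerate}
Then $R$ is not Gorenstein. Moreover, if $M$ and $N$ are finitely generated $R$-modules with $\Tor_i^R(M,N)=0$ for all large $i$, then $M$ or $N$ is free.
\end{theorem}

When $c\le 2(v-1)$, Theorem~\ref{main} leaves out only the case $k=1$ and $v\le c$. Non-free totally reflexive modules do occur there, and the next result describes their Betti numbers. It has no hypothesis on $v$ or $c$; in particular, it covers all non-Gorenstein quotients of colength two.

\begin{theorem}\label{uni}
In the notation of Theorem~{\rm\ref{main}}, assume only that $k\le 1$ and that $R$ is not Gorenstein. Then all of the modules in a minimal totally acyclic complex over $R$ have the same rank.
\end{theorem}

For $\fb=\M$, condition (A) says that $I$ is a Burch ideal, and this case of Theorem~\ref{crit} is due to Dao, Kobayashi, and Takahashi \cite{DKT}. Kobayashi and Takahashi \cite{KT} apply Burch ideals to rings whose length, rather than colength, is small. Avramov, Iyengar, Nasseh, and Sather-Wagstaff \cite{AINS} obtain the conclusion about $\Tor$ when the Koszul complex of $R$ is a suitable trivial extension, and Section~\ref{split} was suggested by their point of view. That section also uses Eisenbud's device \cite{E} of lifting a differential and squaring it, and the acyclic ideal built there is modeled on the Eliahou--Kervaire decomposition \cite{EK}. The conclusion of Theorem~\ref{uni} was proved by Yoshino \cite{Y} for non-Gorenstein rings in which the cube of the maximal ideal is zero.

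In Section~\ref{apply} we show that Theorem~\ref{crit} applies to the rings of Theorem~\ref{main}. Section~\ref{split} contains the main calculation, and both theorems are proved in Section~\ref{test}. The example and the proof of Theorem~\ref{uni} are in Section~\ref{beyond}.

\section{Notation and preliminary results.}

We write $\lambda$ for length and $[Q]_i$ for the degree $i$ component of a graded module $Q$.

\begin{chunk}\label{cx}
Let $(R,\m,\kk)$ be local. A complex of free $R$-modules is {\it minimal} if its differentials have entries in $\m$. We use two standard facts.
\begin{enumerate}[\rm(a)]
\item If $F$ is any complex of free $R$-modules, then $F\otimes_R-$ preserves quasi-isomorphisms between bounded complexes.
\item If $C$ is an $R$-module, $z\in C\setminus\m C$, and $\m z=0$, then $Rz\cong\kk$ is a direct summand of $C$.
\end{enumerate}
\end{chunk}

\begin{setup}\label{setup}
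Let $S$, $J$, $R$, $T$, $n$, $v$, $c$, and $k$ be as in the first two sentences of Theorem~\ref{main}, and let $K=(0:_SJ)$. By the Cohen structure theorem, $S=P/A$ for a complete regular local ring $(P,\M,\kk)$ of dimension $n$. The number $v$ is the largest integer with $A\subseteq\M^v$; so $2\le v$. Let $I$ and $B$ be the preimages of $J$ and $K$ in $P$.

Choose $z_1,\dots,z_{n-k}$ in $B$ which are part of a regular system of parameters. Let
$$P'=P/(z_1,\dots,z_{n-k}),\qquad \N=\M P',\qquad B'=BP'.$$
Then $P'$ is regular of dimension $k$, $T=P'/B'$, and $B'\subseteq\N^2$. Put $h_i=\lambda(\n^iT/\n^{i+1}T)$.
\end{setup}

\begin{chunk}\label{dual}
{\bf Gorenstein duality.} The map $L\mapsto\ann L$ is an inclusion-reversing involution on the ideals of $S$. It interchanges sums and intersections, and
$$\lambda(\ann L)=\lambda(S/L),\quad \ann(\mathfrak aL)=(\ann L):\mathfrak a,\quad \ann(L:\mathfrak a)=\mathfrak a\ann L.$$
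In particular, $c=\lambda(T)=\sum h_i$. The modules $J$ and $T$ have the same annihilator $K$. The canonical modules of $R$ and $T$ are $K$ and $J$, respectively.
\end{chunk}

\begin{chunk}\label{HF}
{\bf Hilbert functions.} Let $Q$ be the quotient of a standard-graded polynomial ring over a field by a homogeneous ideal $C$. Let $q_i=\dim[Q]_i$, and suppose that $1\le j$ and $q_j\le j$. The theorems of Macaulay, Green, and Gotzmann \cite[4.2.10, 4.2.12, 4.3.3]{BH} give the following three statements, in that order.
\begin{enumerate}[\rm(a)]
\item $q_j\ge q_{j+1}\ge q_{j+2}\ge\cdots$.
\item If the field is infinite, then $[Q/yQ]_j=0$ for a general linear form $y$.
\item If $C$ is generated in degrees at most $j$ and $q_{j+1}=q_j$, then $q_i=q_j$ for all $i\ge j$.
\end{enumerate}
Statement (a) applies to the numbers $h_i$, by way of the associated graded ring of $T$.
\end{chunk}

The next lemma controls the order of $J$. Part (b) is related to Ananthnarayan's work \cite{An} on the Gorenstein colength of $P/\M^v$.

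\begin{lemma}\label{order}
Adopt Setup~{\rm\ref{setup}}. Let $J_t=(0:_S\n^t)$ and $x\in\n\setminus\n^2$.
\begin{enumerate}[\rm(a)]
\item If $1\le t\le v$, then $\n^t:x=\n^{t-1}$ and $xJ_t=J_{t-1}$.
\item $J_{v-1}\subseteq\n^v$.
\item If $x\n^{v-1}T=0$, then $J\subseteq\n^{v-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first equality holds because $A\subseteq\M^t$ and the associated graded ring of $P$ is a domain. The second is obtained from it by taking annihilators.

(b) Let $a$ be the largest integer with $J_v\subseteq\n^a$, and let $W\ne 0$ be the image of $J_v$ in $\n^a/\n^{a+1}$. Suppose $a\le v-2$. Choose $y\in\n$ so that the classes $X,Y$ of $x,y$ in $\n/\n^2$ are linearly independent. By (a), $xJ_v=yJ_v$; hence $XW=YW$. This equality takes place in degree $a+1<v$, so it holds in the polynomial ring. That is impossible, as one sees by comparing the largest powers of $X$ which divide all elements of each side. Thus $J_v\subseteq\n^{v-1}$ and $J_{v-1}=xJ_v\subseteq\n^v$.

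(c) We have $xJ\subseteq J_{v-1}\subseteq\n^v$. Apply (a).
\end{proof}

\section{Quotients of deeply embedded Gorenstein rings.}\label{apply}

\begin{theorem}\label{applies}
Adopt Setup~{\rm\ref{setup}} with $\kk$ algebraically closed. If one of the conditions {\rm(a)--(c)} of Theorem~{\rm\ref{main}} holds, then Theorem~{\rm\ref{crit}} applies to $R=P/I$.
\end{theorem}

The three conditions are treated in \ref{pfa}, \ref{pfb}, and \ref{pfc}. First we express (A) and (B) in terms of $T$.

\begin{lemma}\label{translate}
In Setup~{\rm\ref{setup}}, Theorem~{\rm\ref{crit}} applies to $R$ in each of the following situations.
\begin{enumerate}[\rm(i)]
\item There are an ideal $\fb$ of the form {\rm(\ref{bform})}, with $I\subseteq\M\fb$, and an element
$$g\in B'\cap\N(B':_{P'}\fb P')\quad\text{with}\quad g\notin\N B'+\N^v.$$
\item For some $u$ with $2\le u\le v$, one has $J\subseteq\n^u$, and $\n^{u-1}$ annihilates an element of $J\setminus\n J$.
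\end{enumerate}
The last requirement in {\rm(ii)} is equivalent to $\socle(T)\not\subseteq\n^{u-1}T$.
\end{lemma}

\begin{proof}
(i) Lift $g$ to an element of $\M(B:_P\fb)$. This element is in $B$ and is not in $\M B+A$. Therefore $K\cap\n(K:\fb S)\not\subseteq\n K$. Take annihilators to obtain
$$J:\n\not\subseteq J+(\fb J:\n).$$
A preimage in $P$ of an element which witnesses this is in $I:\M$ but not in $I+(\fb I:\M)$. Thus (A) holds.

(ii) Take $\fb=\M^{u-1}$; then $I\subseteq\M\fb$. Let $\Delta\in J\cap J_{u-1}$ with $\Delta\notin\n J$. By Lemma~\ref{order}(a), $\Delta=x_n\tau$ for some $\tau\in J_u$. Furthermore, $\n^{u-1}\tau\subseteq\socle(S)\subseteq J$. Any preimage of $\tau$ in $P$ satisfies (B).

Finally, by \ref{dual}, $J\cap J_{u-1}\not\subseteq\n J$ if and only if $K:\n\not\subseteq K+\n^{u-1}$.
\end{proof}

\begin{chunk}\label{pfa}
{\bf Proof of Theorem~\ref{applies} under condition (a).}
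If $\n^{v-1}J=0$, then $J\subseteq\n^v$ by Lemma~\ref{order}(b). So the first form of (a) implies the second. The second is Lemma~\ref{translate}(ii) with $u=v$. \qed
\end{chunk}

\begin{chunk}\label{pfb}
{\bf Proof of Theorem~\ref{applies} under condition (b).}
By \ref{pfa} we may assume $h_{v-1}\neq0$. If $2\le h_{v-1}$, then \ref{HF}(a) gives $2\le h_i$ for $1\le i\le v-1$, and this contradicts $c\le 2(v-1)$. Thus $h_{v-1}=1$. Since $2\le k=h_1$, we have $3\le v$.

The module $\n^{v-1}T$ is cyclic. The quotient of $S$ by its annihilator therefore has embedding dimension $h_v\le 1<n$. So some element of $\n\setminus\n^2$ annihilates $\n^{v-1}T$, and Lemma~\ref{order}(c) gives
$$I\subseteq\M^{v-1}.$$
We verify Lemma~\ref{translate}(i) in two cases.

\medskip\noindent{\it The case $h_{v-2}=1$.} Put $t=v-2$ and $\fb=\M^t$; then $I\subseteq\M\fb$. Since $2\le k$ and $h_t=1$, the ideal $B'$ is not contained in $\N^{t+1}$. Let $g$ be an element of least order in $B'$. Then $g\notin\N B'+\N^v$. It remains to prove that $g\in\N\fc$, where $\fc=B':\N^t$.

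The ring $P'/\fc$ is isomorphic, as a module, to $\n^tT$; so it has embedding dimension $h_{t+1}=1$. Hence
$$\N=\fq+(y)\quad\text{and}\quad\fc=\fq+(y^m),$$
where $\fq$ is generated by $k-1$ members of a regular system of parameters and $2\le m$. Since $g\in\fc\cap\N^2$, we may write $g=g'+ay^m$ with $g'\in\N\fq$.

Suppose $a$ is a unit. Multiply by $y^{t-1}$ and use $\fq\N^t\subseteq B'$ to see that $y^{m+t-1}\in B'$. Then
$$y^{m-1}\N^t\subseteq(y^{m+t-1})+\fq\N^t\subseteq B',$$
which contradicts $y^{m-1}\notin\fc$. Thus $a\in\N$ and $g\in\N\fc$.

\medskip\noindent{\it The case $2\le h_{v-2}$.} Now \ref{HF}(a) and the bound on $c$ force
$$(h_0,h_1,\dots,h_{v-2},h_{v-1},h_v)=(1,2,\dots,2,1,0).$$
In particular, $k=2$ and $\N^v\subseteq B'$. By \ref{dual},
$$\lambda\big(J/(J\cap J_{v-1})\big)=\lambda(\n^{v-1}T)=1.$$
It follows from Lemma~\ref{order}(b) that $I\subseteq(f)+\M^v$ for some $f\in\M^{v-1}$.

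The class of $f$ in $\N^{v-1}/\N^v$ is a binary form over an algebraically closed field, so it is a multiple of a non-zero linear form. Let $x\in\M$ represent that linear form, and let
$$\fb=(z_1,\dots,z_{n-2},x)+\M^{v-1}.$$
Then $f\in(z_1,\dots,z_{n-2},x)\M^{v-2}+\M^v$. Since $3\le v$, we have $I\subseteq\M\fb$.

We claim that $B'\cap xP'\not\subseteq\N B'+\N^v$. The module $B'/(B'\cap xP')$ is an ideal of the discrete valuation ring $P'/xP'$, so it is cyclic. If the claim fails, then Nakayama's Lemma gives $B'=(q)+\N^v$ for some $q\in\N^2$. In that case $h_{v-1}\ge v-(v-2)=2$, which is false.

Choose $g=x\tau$ in $B'\setminus(\N B'+\N^v)$. Since $g\in\N^2$, we have $\tau\in\N$. Therefore $\tau\fb P'\subseteq(g)+\N^v\subseteq B'$, and $g\in\N(B':\fb P')$. \qed
\end{chunk}

\begin{chunk}\label{pfc}
{\bf Proof of Theorem~\ref{applies} under condition (c).}
Take the $z_i$ to be linear forms, so that $B'$ is generated by forms. We use the same name for the corresponding ideal of the polynomial ring. By \ref{pfa} we may assume $1\le h_i$ for $0\le i\le v-1$.

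\medskip\noindent{\it Step 1. There is an index $j$ with $h_j=h_{j+1}\le k\le j\le v-3$.}

If $k+1\le h_i$ for all $i$ with $k\le i\le v-k-2$, then, since $h_1=k$,
$$c\ge v+(k-1)+k(v-2k-1)=kv-1+(v-2k^2)>k(v-1).$$
Hence $h_i\le k$ for some $i$ in this range. By \ref{HF}(a), $k\ge h_i\ge\dots\ge h_{i+k}\ge1$. Two consecutive terms of this list are equal.

\medskip
By \ref{HF}(b) there is a linear form $y$ with $\n^jT\subseteq yT$. Multiplication by $y$ maps $[T]_j$ onto $[T]_{j+1}$, and so it is injective on $[T]_j$. Let
$$L=\bigoplus_{i<j}\{a\in[T]_i\mid y^{j-i}a=0\}.$$
If $a\in[L]_i$ and $x$ is linear, then $y^{j-i-1}xa$ is an element of $[T]_j$ which is killed by $y$; hence it is zero. Thus $L$ is an ideal of $T$. Let $\overline T=T/L$. By construction, $y$ is injective on $[\overline T]_i$ for $i\le j$.

\medskip\noindent{\it Step 2. $J\subseteq\n^{v-1}$.}

By Lemma~\ref{order}(c), it suffices to find a non-zero linear form of $T$ which annihilates $\n^{v-1}T$. Any non-zero element of $[L]_1$ will do. Suppose $[L]_1=0$. Then
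$$k=\dim[\overline T]_1\le\dots\le\dim[\overline T]_{j+1}\le k.$$
Hence $[\overline T]_2=y[\overline T]_1$, and $[\overline T]_i=y^{i-1}[\overline T]_1$ for all positive $i$. Let $d$ be the least positive integer with $\dim[\overline T]_d<k$. The display and the inequality $c\le k(v-1)$ give
\begin{equation}\label{drange}
j+2\le d\le v-1.
\end{equation}
Some non-zero linear form $x$ satisfies $xy^{d-1}=0$ in $\overline T$. It follows that $x[\overline T]_d=0$. The rings $T$ and $\overline T$ agree in degrees at least $j$, so $x\n^dT=0$.

\medskip\noindent{\it Step 3. Lemma~{\rm\ref{translate}} applies.}

If $L\ne0$, then the top non-zero component of $L$ lies in $\socle(T)$ and has degree less than $v-2$. Use Lemma~\ref{translate}(ii) with $u=v-1$.

Suppose $L=0$, and let $d$ be as in (\ref{drange}). Then $h_{d-2}=h_{d-1}=k\le d-2$ and $h_d<k$. Let $C$ be the ideal generated by $[B']_{d-2}$, and let $q_i$ be the Hilbert function of its quotient ring. We have $q_{d-2}=k$, and $k=h_{d-1}\le q_{d-1}\le k$ by \ref{HF}(a). Thus $[C]_{d-1}=[B']_{d-1}$ and $[C]_d=[\N B']_d$. By \ref{HF}(c), $q_d=k>h_d$. Hence there is a form $g\in[B']_d\setminus C$.

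The ideal $C+(y)$ contains all forms of degree $d-2$, because $j\le d-2$. So we may change $g$ by an element of $[C]_d$ and assume that $g=y\tau$. Since $d<v$, the form $g$ is not in $\N B'+\N^v$. On the other hand,
$$\tau\N^{v-2}\subseteq\tau\big((y)+B'\big)\subseteq B'.$$
Use Lemma~\ref{translate}(i) with $\fb=\M^{v-2}$; Step 2 gives $I\subseteq\M\fb$. \qed
\end{chunk}

\section{The splitting lemma.}\label{split}

The notation and hypotheses of Theorem~\ref{crit} hold throughout this section. Let $(\Lambda,\partial)$ be the Koszul algebra over $P$ with exterior generators $e_1,\dots,e_n$ and $\partial e_i=x_i$. For $0\le i\le n$, let
$$\fb_i=(x_1,\dots,x_{\min\{i,r\}})+(x_1,\dots,x_i)^t.$$
Thus $\fb_0=0$ and $\fb_n=\fb$. Define a differential graded ideal of $\Lambda$ by
$$U=\sum_{i=1}^n\fb_i\,(x_i\Lambda+e_i\Lambda).$$

\begin{lemma}\label{U}
The complex $U$ is exact, $\M\fb\Lambda\subseteq U\subseteq\fb\Lambda$, and $\M\fb:x_n=\fb$.
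\end{lemma}

\begin{proof}
Take the product of a variable and one of the monomial generators of $\fb$ in (\ref{bform}). If $x_i$ is the last variable which occurs in this product, then the product is in $x_i\fb_i$. Thus $\M\fb=\sum x_i\fb_i$, and the two inclusions follow.

The ideal $\fb_{n-1}$ is primary to $(x_1,\dots,x_{n-1})$, so $x_n$ is regular on $P/\fb_{n-1}$. Since $\M\fb\subseteq\fb_{n-1}+x_n\fb$, it follows that $\M\fb:x_n=\fb$.

We prove exactness for all $n\ge0$ by induction; $U=0$ when $n=0$. Reduction modulo $(x_n,e_n)$ maps $U$ onto the corresponding ideal for $P/(x_n)$. The first $n-1$ summands of $U$ lie in $\fb_{n-1}\Lambda$, and
$$\fb_{n-1}\Lambda\cap(x_n,e_n)\Lambda=\fb_{n-1}(x_n,e_n)\Lambda.$$
So the kernel of the reduction map on $U$ is
$$\fb(x_n,e_n)\Lambda=x_n\fb\Lambda'\oplus e_n\fb\Lambda',$$
where $\Lambda'$ is the subalgebra generated by $e_1,\dots,e_{n-1}$. This is the mapping cone of the isomorphism $x_n:\fb\Lambda'\to x_n\fb\Lambda'$; hence it is exact.
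\end{proof}

\begin{lemma}\label{zeta}
There is a homogeneous element $\zeta\in U$ of positive degree with
\begin{gather}
\partial\zeta\in I\Lambda,\qquad \fb\zeta\subseteq I\Lambda,\quad\text{and}\label{z1}\\
\partial\zeta\notin\partial(I\Lambda)+\fb I\Lambda.\label{z2}
\end{gather}
\end{lemma}

\begin{proof}
If (A) holds, choose $s\in I:\M$ outside $I+(\fb I:\M)$, and let $\zeta=se_1\cdots e_n$. If (\ref{z2}) failed, then $\M(s-a)\subseteq\fb I$ for some $a\in I$, contrary to the choice of $s$.

If (B) holds, let $\zeta=\tau e_n$. Then (\ref{z2}) holds because $x_n\tau\notin\M I$.

In both cases (\ref{z1}) is immediate. The coefficient $s$ or $\tau$ lies in $\M\fb:x_n=\fb$; so $\zeta\in\fb e_n\Lambda\subseteq U$.
\end{proof}

\begin{chunk}\label{E}
Fix $\zeta$, and let $E=\Lambda/U$. Since $I\Lambda\subseteq U$, this is a bounded differential graded $R$-algebra. By Lemma~\ref{U}, the augmentation $E\to\kk$ is a quasi-isomorphism.

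Let $F$ be a minimal complex of finitely generated free $R$-modules. We write $\pi$ for each of the maps
$$F\otimes_P\Lambda\to F\otimes_R\kk\quad\text{and}\quad F\otimes_RE\to F\otimes_R\kk.$$
The target has zero differential, so both maps vanish on boundaries. The second map is a quasi-isomorphism by \ref{cx}(a). By (\ref{z1}), right multiplication by $\zeta$ is a well-defined map $F\otimes_RE\to F\otimes_P\Lambda$ which commutes with the differentials. We denote the differential of $F\otimes_P\Lambda$ by $D$.
\end{chunk}

\begin{lemma}\label{key}
Let $F$ be as in {\rm\ref{E}}, and let $\alpha$ be a homogeneous cycle of $F\otimes_RE$ with $\pi(\alpha)\ne0$. If $w\in F\otimes_P\Lambda$ and $Dw=\alpha\zeta$, then $\pi(w)\ne0$.
\end{lemma}

\begin{proof}
Shift $F$ so that $\alpha$ has degree zero. Lift $F$ to a sequence of maps $\wt d$ of free $P$-modules $\wt F_i$. Let $Y=\wt F\otimes_P\Lambda$, and define
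$$\wt D(a\otimes b)=\wt da\otimes b+(-1)^{|a|}a\otimes\partial b.$$
Then $\wt D^2=\wt d^{\,2}\otimes1$, so $\wt D^2Y\subseteq IY$. Put $W=I\Lambda/\fb I\Lambda$. This is a differential graded $E$-module, because $U\subseteq\fb\Lambda$. The map $\wt D$ induces the usual differential on $IY/\fb IY=F\otimes_RW$.

Lift $\alpha$ to $\wt\alpha\in Y_0$, and let $\sigma=\wt\alpha\zeta\in\wt F\otimes U$. For degree reasons, and because $\alpha$ is a cycle,
$$\wt\alpha\in f\otimes1+\wt F_{<0}\otimes\Lambda\quad\text{and}\quad\wt D\wt\alpha\in\wt F_{<0}\otimes U.$$
Here $f$ is part of a basis of $\wt F_0$, since $\pi(\alpha)\neq0$. It follows from (\ref{z1}) that
\begin{equation}\label{Dsigma}
\wt D\sigma=(\wt D\wt\alpha)\zeta+\wt\alpha\,\partial\zeta\ \in\ f\otimes\partial\zeta+\wt F_{<0}\otimes I\Lambda.
\end{equation}

We first show that the class of $\wt D\sigma$ in $F\otimes_RW$ is not a boundary. Choose an $R$-linear map $\varphi_0:F_0\to E_0$ which sends the class of $f$ to $1$, and set $\varphi_i=0$ for $i<0$. The complex $F$ is minimal, $\m E_0=\partial E_1$, and $E$ is exact in positive degrees. So these maps extend to a chain map $\varphi:F\to E$. The chain map
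$$F\otimes_RW\to W,\qquad a\otimes b\mapsto\varphi(a)b,$$
sends the class of $\wt D\sigma$ to the class of $\partial\zeta$, by (\ref{Dsigma}). The latter is not a boundary in $W$, by (\ref{z2}).

Now suppose that $Dw=\alpha\zeta$ and $\pi(w)=0$. Lift $w$ to $\wt w\in Y$. Then $\sigma-\wt D\wt w\in IY$, and hence $\wt D\wt w\in\wt F\otimes U$. So the image of $w$ in $F\otimes_RE$ is a cycle which is killed by the quasi-isomorphism $\pi$. It is therefore a boundary; that is,
$$\wt w=\wt Dw'+w''\quad\text{with}\quad w'\in Y\quad\text{and}\quad w''\in\wt F\otimes U\subseteq\fb Y.$$
Since $\wt D^2w'\in IY$, we have $\sigma=\wt Dw''+\iota$ for some $\iota\in IY$. Thus
$$\wt D\sigma=\wt D^2w''+\wt D\iota\equiv\wt D\iota\pmod{\fb IY}.$$
This contradicts the preceding paragraph.
\end{proof}

\begin{remark}
Under (A), the lemma produces a direct summand. Let $F$ be the minimal resolution of any non-free finitely generated module, let $n<i$, and take $\alpha$ of degree $i-n$. The complex $F\otimes_P\Lambda$ is exact in degree $i$; let $C$ be its module of $i$-cycles. Then $\m\alpha\zeta=0$, and $\alpha\zeta\notin\m C$ by Lemma~\ref{key}. So $\kk$ is a direct summand of $C$.
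\end{remark}

\section{Test modules.}\label{test}

\begin{chunk}
{\bf The proof of Theorem~\ref{crit}.} Keep the notation of Section~\ref{split}, and let $j\ge1$ be the degree of $\zeta$.

Suppose that $\Tor_i^R(M,N)=0$ for all large $i$ and that neither module is free. The ring $R$ is Artinian, so both modules have infinite projective dimension. Replace $M$ by a syzygy to arrange that $\Tor_i^R(M,N)=0$ for all positive $i$. Let $F$ and $G$ be the minimal resolutions of $M$ and $N$. Then $F\otimes G$ is a minimal resolution of $M\otimes N$.

Consider the subcomplexes $F'=F_{\le n}$ and $G'=G_{\le n}$. Since $F_n\otimes G_n\ne0$, there is, by \ref{E}, a cycle $\alpha$ of degree $2n$ in $F'\otimes G'\otimes E$ with $\pi(\alpha)\ne0$. Then $\alpha\zeta$ is a cycle of degree $2n+j$ in $F'\otimes G'\otimes_P\Lambda$. The complexes
$$F'\otimes G\otimes_P\Lambda\simeq F'\otimes N\otimes_P\Lambda\quad\text{and}\quad F\otimes G'\otimes_P\Lambda\simeq M\otimes G'\otimes_P\Lambda$$
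have no homology above degree $2n$. Hence they contain elements $w_1$ and $w_2$, respectively, of degree $2n+j+1$, with $Dw_1=\alpha\zeta=Dw_2$.

The complex $F\otimes G\otimes_P\Lambda$ has no homology above degree $n$, so $w_1-w_2$ is a boundary there. Therefore $\pi(w_1)=\pi(w_2)$. This element lies in
$$(F'\otimes G\otimes\kk)\cap(F\otimes G'\otimes\kk)=F'\otimes G'\otimes\kk,$$
which is zero in degree $2n+j+1$. Thus $\pi(w_1)=0$. This contradicts Lemma~\ref{key}, applied to $F\otimes G$.

It remains to show that $R$ is not Gorenstein. Since $I\subseteq\M^2$, the algebra $H=\HH(\Lambda/I\Lambda)$ is the Koszul homology of $R$, and $H_1\ne0$. Every class of positive degree has a representative in $U$. Indeed, if $a\in\Lambda$ has positive degree and $\partial a\in I\Lambda$, then $\partial a=\partial u$ for some $u\in U$ by Lemma~\ref{U}, and $a-u$ is a boundary in $\Lambda$. By (\ref{z1}), the class $[\zeta]$ annihilates $H_{\ge1}$. By (\ref{z2}), it is not zero.

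Suppose $R$ is Gorenstein. The theorem of Avramov and Golod \cite{AG} states that $H_n\cong\kk$ and that the pairings $H_i\times H_{n-i}\to H_n$ are perfect. It follows that $j=n$. Since $2\le n$, it also follows that $[\zeta]=[u][u']$ for some $u\in U_1$ and $u'\in U_{n-1}$ with $\partial u,\partial u'\in I\Lambda$. Then $\zeta-uu'\in I\Lambda$ and $\partial(uu')\in\fb I\Lambda$. This contradicts (\ref{z2}). \qed
\end{chunk}

\begin{chunk}
{\bf The proof of Theorem~\ref{main}.} Adopt Setup~\ref{setup}. There is a flat local extension $P\to P^\sharp$ such that $P^\sharp$ is a complete regular local ring with maximal ideal $\M P^\sharp$ and algebraically closed residue field \cite[Ch.~0, 10.3.1]{EGA}. In case (c), take $P^\sharp=\overline\kk[[X_1,\dots,X_n]]$. This base change preserves annihilators, lengths, the Gorenstein property, and all of the hypotheses.

By Theorem~\ref{applies}, the conclusions of Theorem~\ref{crit} hold for $R\otimes_PP^\sharp$. By faithful flatness they hold for $R$. In particular, the canonical module $\omega_R$ is not free. The modules $\Ext^i_R(M,R)$ and $\Tor_i^R(M,\omega_R)$ are Matlis duals of one another. If they vanish for all large $i$, then $M$ must be free. \qed
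\end{chunk}

\section{Rings beyond the bound.}\label{beyond}

\begin{example}\label{sharp}
Fix a field $\kk$ and integers $k\ge1$ and $v\ge3$. Let $\delta=(X_1\cdots X_{k+1})^{v-1}$ and
$$S=\frac{\kk[X_1,\dots,X_{k+1},Y]}{(Y^v-\delta)+(X_i^v,\ X_iY^{v-1}\mid 1\le i\le k+1)}.$$
Let the polynomial ring act on itself by contraction: for monomials, $m\circ m'$ is $m'/m$ if $m$ divides $m'$, and is zero otherwise. The defining ideal of $S$ annihilates
$$\Psi=\delta Y^{v-2}+Y^{2v-2}.$$
The ring $S$ is spanned by $Y^{v-1}$ and the divisors of $\delta Y^{v-2}$, and these monomials send $\Psi$ to linearly independent polynomials. So $\Psi$ generates the Macaulay inverse system of $S$, and $S$ is an Artinian Gorenstein local ring. Since $v\le\deg\delta$, we have $v(S)=v$.

Let $J=(Y^{v-1})+(\delta/X_i\mid 1\le i\le k-1)$. The module $J\circ\Psi$ is generated by $Y^{v-1}$ and the monomials $X_iY^{v-2}$ with $i\le k-1$. Therefore
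$$K=(0:_SJ)=(X_k,X_{k+1})+(X_1,\dots,X_{k-1})^2+\n^v.$$
The ring $T$ is graded, and $(h_0,\dots,h_{v-1},h_v)=(1,k,\dots,k,0)$. Thus $\n^vJ=0$ and $c=k(v-1)+1$.

The ideal $K$ is not principal, so $R=S/J$ is not Gorenstein. Finally, $R=R_0[Y]/(Y^{v-1})$, where
$$R_0=\kk[X_1,\dots,X_{k+1}]/(X_1^v,\dots,X_{k+1}^v,\ \delta,\ \delta/X_1,\dots,\delta/X_{k-1}).$$
The minimal complex
$$\cdots\xrightarrow{Y^{v-2}}R\xrightarrow{\ Y\ }R\xrightarrow{Y^{v-2}}R\xrightarrow{\ Y\ }\cdots$$
is totally acyclic, so $R$ is not $G$-regular.
\end{example}

\begin{chunk}
{\bf The proof of Theorem~\ref{uni}.} Adopt Setup~\ref{setup}, and let $\m$ be the maximal ideal of $R$. Let $X$ be a minimal totally acyclic complex over $R$, and let $b_p$ be the rank of $X_p$.

Choose $z\in\n$ with $\n T=zT$. Let $C$ be the complex $K\to R$, in degrees $1$ and $0$, given by the natural map. Let $G$ be the tensor product of $C$ with the Koszul complex on $z$. The $R$-module $K$ is injective, so
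$$X\otimes_RK\cong\Hom_R(\Hom_R(X,R),K)$$
is exact. It follows that $X\otimes_RG$ is exact.

We compute $\HH(G)$ over $S$. The complex $K\oplus J\to S$ maps quasi-isomorphically onto both $C$ and $J\to T$. The ring $T$ is Gorenstein, because its maximal ideal is principal. So $J\cong T$, and $J\to T$ becomes multiplication by an element of $zT$. Hence $G$ has the same homology as the Koszul complex of $T$ on $z,0$. That is,
$$\HH_0(G)\cong\kk,\qquad\HH_1(G)\cong\kk^2,\qquad\HH_2(G)\cong\kk.$$
Let $\epsilon$ generate $\socle(S)$. The submodule $Z=R\epsilon$ of $G_2=K$ is the module of $2$-cycles. Let $G^+$ be the kernel of $G\to\kk$. The only homology of $G^+/Z$ is $\kk^2$, in degree one. Use \ref{cx}(a), the minimality of $X$, and the exactness of $X\otimes G$ to obtain
\begin{equation}\label{lengths}
\begin{gathered}
\lambda\HH_p(X\otimes Z)=b_{p-2},\qquad \lambda\HH_p(X\otimes G^+)=b_{p+1},\\
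\lambda\HH_p\big(X\otimes (G^+/Z)\big)=2b_{p-1}.
\end{gathered}
\end{equation}

We claim that $\HH(X\otimes Z)\to\HH(X\otimes G^+)$ is zero. Choose a non-zero $s\in\socle(R)$. The $R$-module $K$ is faithful, so $sa=\epsilon$ for some $a\in K$. Let $\bar a$ be the image of $a$ in $R$. The complex $R\xrightarrow{\bar a}R$ maps to $C$ by the identity in degree zero and by $1\mapsto a$ in degree one. This gives a chain map $L\to G$, where $L$ is the Koszul complex of $R$ on $\bar a,z$. The map carries $\m L$ into $G^+$, and it carries $s\in L_2=R$ to $\epsilon$.

The complex $X\otimes L$ is totally acyclic. If $\kk$ were a summand of one of its modules of cycles, then $\Ext^1_R(\kk,R)$ would be zero and $R$ would be Gorenstein. So, by \ref{cx}(b), each cycle of $X\otimes L$ which is killed by $\m$ is the boundary of an element of $X\otimes\m L$. Apply this to $f\otimes s$, for $f\in X_p$, and map to $X\otimes G$. We conclude that $f\otimes\epsilon$ is a boundary in $X\otimes G^+$, as claimed.

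The long exact sequence of homology and (\ref{lengths}) now give
$$b_{p+1}-2b_{p-1}+b_{p-3}=0\quad\text{for all $p\in\mathbb Z$}.$$
A doubly infinite arithmetic progression of non-negative integers is constant. Thus $b_{2p}=b_0$ and $b_{2p+1}=b_1$ for all $p$.

Let $\ell_p$ be the length of the module of $p$-cycles of $X$. Exactness gives $\ell_p+\ell_{p-1}=b_p\lambda(R)$; hence
$$\ell_{2p+1}-\ell_{2p-1}=(b_1-b_0)\lambda(R)\quad\text{for all $p\in\mathbb Z$}.$$
The numbers $\ell_p$ are non-negative, and therefore $b_0=b_1$. \qed
\end{chunk}

\end{document}
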